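# Graded Specht modules for quiver Hecke algebras of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan, Kleshchev and Wang proved that Specht modules of cyclotomic Hecke algebras are graded, with a homogeneous basis indexed by standard tableaux. Their theorem has since been extended to skew shapes in type A and to multipartitions in type C. We extend it to quiver Hecke algebras of every symmetrizable type, with arbitrary parameters and over any commutative ring, and from Young diagrams to all planar coloured posets. We give a necessary and sufficient local condition for the Specht module to exist. We also prove uniqueness, a Garnir presentation and a graded branching rule.

## 1. Introduction

### 1.1. Known results

The main theorem of Brundan–Kleshchev–Wang [BKW, Theorem 4.10] concerns types $A_\infty$ and $A^{(1)}_{e-1}$ over a field. It says that the vectors $v_T=\psi_{w_T}z_\mu$, for $T$ standard, form a homogeneous basis of the Specht module $S(\mu)$. The strongest extensions I know are the following.

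* In type A, Hu–Mathas [HM] constructed a graded cellular basis, and Bowman [Bo] constructed many more. Kleshchev–Mathas–Ram [KMR] presented $S(\mu)$ by Garnir relations over any commutative ring. Muth [Mu] extended the basis and the presentation to skew shapes.
* In type C, the basis theorem for multipartitions is due to Ariki–Park–Speyer [APS] for $C_\infty$. Evseev–Mathas [EM] constructed graded Specht modules in types $A^{(1)}$ and $C^{(1)}$ from semisimple deformations. According to [FH], forthcoming work of Mathas confirms the explicit Garnir relations conjectured in [APS].
* Variants of cellular bases are known in some further specific types [MT, LS]. In simply laced types, Kleshchev–Ram [KR] constructed the simple modules concentrated in a single degree.

The theorem below places no restriction on the Cartan type. Its proof uses no Hecke algebra, cellular basis or semisimple deformation.

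### 1.2. The algebras

Let $\Bbbk\ne0$ be a commutative ring and $I$ a finite set. Finiteness is harmless, since a shape involves only finitely many residues. Fix $Q_{ij}\in\Bbbk[u,v]$ with $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$.

The quiver Hecke algebra $R_n$ [KL, Ro] is generated by orthogonal idempotents $e(\mathbf i)$, $\mathbf i\in I^n$, with sum $1$, and by $y_1,\dots,y_n,\psi_1,\dots,\psi_{n-1}$. The $e(\mathbf i)$ and $y_r$ generate a commutative subalgebra $\mathcal P_n$. The element $\psi_r$ commutes with $y_s$ for $s\neq r,r+1$ and with $\psi_s$ for $|r-s|>1$. The other relations are

$$\psi_re(\mathbf i)=e(s_r\mathbf i)\psi_r,\qquad \psi_r^2e(\mathbf i)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\mathbf i),$$

$$(\psi_ry_{r+1}-y_r\psi_r)e(\mathbf i)=(y_{r+1}\psi_r-\psi_ry_r)e(\mathbf i)=\delta_{i_r,i_{r+1}}e(\mathbf i),$$

$$(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\mathbf i)=\delta_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}e(\mathbf i).$$

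For $w\in\Sigma_n$, define $\psi_w$ by choosing a reduced expression.

In the **graded setting**, $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ is a symmetrizable Cartan matrix. For $i\ne j$ we require that $Q_{ij}(u,0)\in\Bbbk^\times u^{-a_{ij}}$, and that $Q_{ij}$ be homogeneous of degree $-2(\alpha_i,\alpha_j)$ when $u,v$ have degrees $(\alpha_i,\alpha_i),(\alpha_j,\alpha_j)$. Then $R_n$ is graded by

$$\deg y_re(\mathbf i)=(\alpha_{i_r},\alpha_{i_r}),\qquad \deg\psi_re(\mathbf i)=-(\alpha_{i_r},\alpha_{i_{r+1}}).$$

For a dominant weight $\Lambda$, the cyclotomic quotient $R_n^\Lambda$ is defined by $y_1^{\langle\alpha_{i_1}^\vee,\Lambda\rangle}e(\mathbf i)=0$.

### 1.3. Shapes and Specht modules

A **shape** is a finite set $P$ of nodes with a total order $<$ and a partial order $\prec$ such that $x\prec x'$ implies $x<x'$. Each node has a residue $\operatorname{res}x\in I$ and a content $c_x\in\Bbbk$. In the graded setting all contents are $0$.

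The words *minimal, maximal, comparable, ideal* and *convex* refer to $\prec$, and $a\lessdot b$ means that $b$ covers $a$. A **segment** is a set of nodes consecutive for $<$. Write $\min_iP$ and $\max_iP$ for the sets of minimal and maximal nodes of residue $i$.

A shape is **planar** if:

* **(P1)** whenever $a<x<b$ and $a\prec b$, either $a\prec x$ or $x\prec b$;
* **(P2)** whenever $a,a'\preceq b,b'$, there is a node $x$ with $a,a'\preceq x\preceq b,b'$.

The underlying posets are those that become planar lattices when a top and a bottom are adjoined [BFR]; we do not use this fact. Skew diagrams, shifted skew diagrams, rooted trees and their disjoint unions are examples (see §6).

A **star** is a *convex* subset $\{b\}\cup Y$, with $Y\ne\emptyset$, in which the nodes of $Y$ (the leaves) have a common residue $i$ and each covers or is covered by the centre $b$. A shape is **admissible** if every star satisfies

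$$i\neq\operatorname{res}b\qquad\text{and}\qquad \prod_{x\in Y}(u-c_x)\ \text{ divides }\ Q_{i,\operatorname{res}b}(u,c_b).$$

In the graded setting this says simply that

$$|Y|\le -a_{i,\operatorname{res}b}.$$

Convex subsets inherit both planarity and admissibility.

A **tableau** is a listing $T=(x_1,\dots,x_n)$ of the nodes. Its residue sequence is denoted $\mathbf i^T$. It is **standard** if $x$ is listed before $x'$ whenever $x\prec x'$. Let $T^P$ be the increasing listing, and define $w_T\in\Sigma_n$ by $w_TT^P=T$, acting on places. Write $S\lhd T$ if $w_S<w_T$ in the Bruhat order. An **inversion** of $T$ is a pair $x<x'$ with $x'$ listed before $x$.

A vector $v$ has **weight** $T$ if $e(\mathbf i^T)v=v$ and $y_rv=c_{x_r}v$ for all $r$.

**Definition.** A **Specht module of shape $P$** is a pair $(M,z)$, where $M=R_nz$ and $z$ has weight $T^P$, such that the vectors $v_T=\psi_{w_T}z$ satisfy:

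* **(S1)** the $v_T$ with $T$ standard form a $\Bbbk$-basis of $M$;
* **(S2)** if $T$ is not standard, then $v_T$ is a linear combination of the $v_S$ with $S$ standard and $S\lhd T$.

These are the properties of the ungraded modules $S(\mu)$ recorded in [BKW, Lemma 4.1 and Corollary 4.6].

### 1.4. The result

**Main Theorem.** *Let $P$ be a planar shape with $n$ nodes.*

1. *A Specht module of shape $P$ exists if and only if $P$ is admissible. It is then unique up to an isomorphism preserving the generator. Call it $S(P)$.*

*Now assume that $P$ is admissible.*

2. *$S(P)$ is presented by the weight relations on $z$ and one Garnir relation for each cover $a\lessdot b$, namely relation (7) below.*
3. *For $0\le k\le n$, the restriction of $S(P)$ to $R_k\otimes R_{n-k}$ has a filtration with factors $S(J)\boxtimes S(P\setminus J)$, one for each ideal $J$ of size $k$.*
4. *In the graded setting, $S(P)$ is a graded module, and $v_T$ is homogeneous of degree*
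$$\deg T=-\sum_{\text{inversions }(x,x')\text{ of }T}(\alpha_{\operatorname{res}x},\alpha_{\operatorname{res}x'}).$$
*Changing the reduced expression changes $v_T$ by a combination of standard $v_S$ with $S\lhd T$, $\mathbf i^S=\mathbf i^T$ and $\deg S=\deg T$. The filtration in part 3 is graded, and the factor for $J$ is shifted by the degree of the concatenation $T^JT^{P\setminus J}$.*
5. *In the graded setting, $S(P)$ is an $R_n^\Lambda$-module if and only if $\langle\alpha_i^\vee,\Lambda\rangle\ge|\min_iP|$ for all $i$.*

For a multipartition in type A, uniqueness identifies $S(P)$ with $S(\mu)$. Parts 3 and 4 then give [BKW, Theorems 4.10 and 4.11], since by [BKW, Corollary 3.14] the two degree functions differ by a constant.

To my knowledge, the existence criterion is new, as is the construction outside the cases listed in §1.1. It covers, for example, skew shapes in affine type C and arbitrarily large multipartitions in indefinite types. The theorem does not assert cellularity of $R^\Lambda_n$ or a closed formula for the Garnir coefficients.

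Several ideas are borrowed. The reduction to Garnir tableaux follows [BKW, KMR]. Obtaining Garnir elements from maps between induced modules follows [APS]. The generator in §5 is in the spirit of Cherednik's fusion procedure [Ch]. The main new ingredient is the identity proved in Step 2 of §5.

## 2. Preliminaries

We use these standard facts about $\Sigma_n$ [BB, Chapters 2 and 3].

* **(W1)** $w_T=ww_S$ with lengths adding if and only if every inversion of $S$ is an inversion of $T$.
* **(W2)** If lengths add in $ux$ and in $u'x$, then $u<u'$ if and only if $ux<u'x$. The same holds for multiplication on the left.
* **(W3)** Passing to minimal coset representatives for a parabolic subgroup weakly preserves the Bruhat order.

We also use these standard facts about $R_n$.

* **(B1)** The elements $\psi_wy_1^{m_1}\cdots y_n^{m_n}e(\mathbf i)$ form a $\Bbbk$-basis [Ro, Theorem 3.7].
* **(B2)** A product of $\psi_{r_1},\dots,\psi_{r_m}$, in this order, interspersed with elements of $\mathcal P_n$, lies in $\sum_u\psi_u\mathcal P_n$. Here $u$ runs over products of subwords of $s_{r_1}\cdots s_{r_m}$. If this word is a reduced expression for $w$ and $f\in\mathcal P_n$, then
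$$f\psi_{r_1}\cdots\psi_{r_m}\in\psi_w\,w^{-1}(f)+\sum_{u<w}\psi_u\mathcal P_n.$$

Fact (B2) is [BKW, Lemma 2.4 and Proposition 2.5], whose proofs apply to any $Q$. It shows that the definition of a Specht module is independent of the chosen reduced expressions.

Let $M$ be an $R_k$-module and $N$ an $R_l$-module. The induced module is $M\circ N=\bigoplus_d\psi_d(M\otimes N)$, summed over minimal coset representatives. Let $d_0$ be the longest one, and put

$$V_0=\bigoplus_{d\ne d_0}\psi_d(M\otimes N).$$

The following is the top step of the Mackey filtration, and follows from (B1) and (B2).

* **(B3)** $V_0$ is an $R_l\otimes R_k$-submodule. The quotient is isomorphic to $N\boxtimes M$ via $\psi_{d_0}(v\otimes v')\mapsto v'\otimes v$.

For a tableau $T$, let $M(T)$ be the universal module generated by a vector $m_T$ of weight $T$. It has basis $\{\psi_wm_T\}$, and $M(ST)=M(S)\circ M(T)$.

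Write $e(i,*)$ and $e(*,i)$ for the sums of the $e(\mathbf i)$ with first, respectively last, letter $i$. For a set $J$ of consecutive positions, $R_J$ is the copy of $R_{|J|}$ acting in those positions. In the disjoint union $P\sqcup P'$, the nodes of $P$ come first for $<$ and are incomparable with those of $P'$.

**Lemma 1.** *Let $P$ be planar and $a\lessdot b$. The segment from $a$ to $b$ has the form $a,U,D,b$ in increasing order, where $a\prec u$ for all $u\in U$ and $d\prec b$ for all $d\in D$. The only comparability between $X=\{a\}\cup U$ and $Y=D\cup\{b\}$ is $a\prec b$.*

*Proof.* By (P1), each $x$ with $a<x<b$ satisfies $a\prec x$ or $x\prec b$. It cannot satisfy both, because $a\lessdot b$. This defines $U$ and $D$, and excludes $u\prec d$ for $u\in U$, $d\in D$.

Suppose $d\prec u$. By (P2) there is $x$ with $a,d\preceq x\preceq b,u$. Then $x=a$ or $x=b$, contradicting $a<d$ or $u<b$. So $u$ and $d$ are incomparable. Finally, $d<u$ would contradict (P1) for $a<d<u$. ∎

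This segment is the **belt** of the cover. The **Garnir tableau** $G(a,b)$ is obtained from $T^P$ by interchanging the blocks $X$ and $Y$. It is not standard.

## 3. Restriction, necessity and uniqueness

**Lemma 2.** *Let $(M,z)$ be a Specht module of any shape $P$.*

(a) *For a segment $J$, the pair $(R_Jz,z)$ is a Specht module of shape $J$.*

(b) *As an $R_k\otimes R_{n-k}$-module, $M$ has a filtration indexed by the ideals $J$ of size $k$. The factor for $J$ is generated by the image of $v_{T^JT^{P\setminus J}}$, and is an outer tensor product of Specht modules of shapes $J$ and $P\setminus J$.*

(c) *Every convex subset of $P$ has a Specht module.*

(d) *$\prod_{x\in\min_iP}(y_1-c_x)$ kills $e(i,*)M$, and $\prod_{x\in\max_iP}(y_n-c_x)$ kills $e(*,i)M$.*

(e) *If $(M',z')$ is a Specht module of shape $P'$, then $(M\circ M',z\otimes z')$ is one of shape $P\sqcup P'$.*

*Proof.* (a) A parabolic subgroup is a lower set for the Bruhat order. A tableau agreeing with $T^P$ outside $J$ is standard exactly when its restriction to $J$ is.

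(b) The cosets $(\Sigma_k\times\Sigma_{n-k})w_T$ correspond to the $k$-subsets $J$ formed by the first $k$ entries of $T$. The minimal representative $d_J$ corresponds to $T^JT^{P\setminus J}$. List the subsets $J_1,J_2,\dots$ by weakly increasing $\ell(d_J)$, and let $M_t$ be spanned by the $v_T$ in the first $t$ cosets.

By (W3) and (B2), $M_t$ is a submodule. By (S1) and (S2), its standard $v_T$ form a basis. So $M_t/M_{t-1}$ is zero unless $J=J_t$ is an ideal. In that case it has a basis indexed by concatenations $T_1T_2$ of standard tableaux of $J$ and $P\setminus J$.

The image $\bar z$ of $\psi_{d_J}z$ has weight $T^JT^{P\setminus J}$ by (B2). Choose reduced expressions so that $v_{T_1T_2}=(\psi_{w_{T_1}}\otimes\psi_{w_{T_2}})\psi_{d_J}z$. By (W2), both $R_k\bar z$ and $R_{n-k}\bar z$ satisfy (S1) and (S2). The natural map from their outer tensor product to $M_t/M_{t-1}$ sends a basis to a basis.

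(c) A convex subset is a difference of two nested ideals. Apply (b) twice.

(d) Apply (b) with $k=1$ and with $k=n-1$.

(e) Choose reduced expressions so that $v_T=\psi_d(v_{T_1}\otimes v_{T_2})$, and use (W2). ∎

**Lemma 3.** *Let $P$ be planar and let $z$ have weight $T^P$. Suppose that for each cover $a\lessdot b$, the vector $v_{G(a,b)}$ is a combination of the $v_S$ with $S\lhd G(a,b)$. Then (S2) holds, and the standard $v_T$ span $R_nz$.*

*Proof.* Let $T$ be nonstandard. Choose $a\prec b$ with $b$ listed before $a$, so that the segment from $a$ to $b$ is as short as possible. Then $a\lessdot b$.

By minimality, $T$ lists $D$ before $b$ and $U$ after $a$. So it lists all of $Y$ before all of $X$. By (W1), $w_T=ww_{G(a,b)}$ with lengths adding. By the hypothesis and (B2), $v_T$ is a combination of $v_S$ with $S\lhd T$. Induction on length gives (S2), and (B1) gives spanning. ∎

**Lemma 4.** *Suppose all nodes of $T=(x_1,\dots,x_p)$ have the same residue, and put $f(u)=\prod_r(u-c_{x_r})$. For $y=y_1$ and for $y=y_p$, the $\Bbbk[y]$-module $M(T)$ has $\Bbbk[y]/(f)$ as a quotient.*

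*Proof.* On $M(T)$, the $\psi_r$ satisfy the braid relations and square to zero. So the $\Bbbk[y_p]$-module $M(T)/\sum_{r\le p-2}\psi_rM(T)$ has basis $m_r=\psi_{p-1}\cdots\psi_rm_T$, for $1\le r\le p$. In this quotient $y_pm_r=c_{x_r}m_r+m_{r+1}$, where $m_{p+1}=0$. This proves the claim for $y_p$. The argument for $y_1$ is the mirror image. ∎

**Proposition 5.** *A shape that has a Specht module is admissible.*

*Proof.* By Lemma 2(c), it suffices to consider shapes that are stars.

First take a two-node shape $a\lessdot b$ with equal residues. Its Specht module has rank one, so $\psi_1$ acts by a scalar $\lambda$. The relations give $\lambda^2=0$ and $\lambda(c_b-c_a)=1$, which is impossible.

Now take a star with centre $b$ of residue $j$, with $p$ lower leaves and $p'$ upper leaves of residue $i\ne j$. Let $f$ and $g$ be the products of the $u-c_x$ over the lower and upper leaves respectively. Put $q(u)=Q_{ij}(u,c_b)$.

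By (S1), the Specht module restricts to $M(T_-)\boxtimes M(b)\boxtimes M(T_+)$, where $T_-$ and $T_+$ list the lower and upper leaves. Its only residue sequence is $i^pji^{p'}$. Hence $\psi_p$ and $\psi_{p+1}$ act as zero whenever they are defined.

The quadratic relations and Lemma 4 give $f\mid q$ and $g\mid q$. This suffices if $pp'=0$. Otherwise write $q=fh$. The braid relation and Lemma 4 show that

$$\frac{q(s)-q(t)}{s-t}=f(s)\frac{h(s)-h(t)}{s-t}+\frac{f(s)-f(t)}{s-t}h(t)$$

vanishes in $\Bbbk[s,t]/(f(s),g(t))$. The first summand is zero there, and the second has degree less than $p$ in $s$. Its coefficient of $s^{p-1}$ is $h(t)$. So $g\mid h$, and $fg\mid q$. ∎

**Proposition 6.** *A Specht module of planar shape is presented by its weight relations and the relations (S2) for its Garnir tableaux. Any two Specht modules of the same planar shape are isomorphic by a map preserving the generators.*

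*Proof.* By Lemma 3, the module with this presentation is spanned by the standard $v_T$. It maps onto the given Specht module, so (S1) makes this map an isomorphism.

For uniqueness, use induction on $n$. Each Garnir relation is a relation in the Specht module of its belt, by Lemma 2(a). So we may assume that $P=X\cup Y$ is itself the belt of a cover $a\lessdot b$.

Put $V=S(X)\circ S(Y)$ and $l=|Y|$. Any Specht module of shape $P$ is a quotient $V/K$. The standard tableaux of $P$ are those of $X\sqcup Y$, except the ones listing all of $Y$ before all of $X$. Hence (S1) gives $V=V_0\oplus K$, and (B3) gives $K\cong S(Y)\boxtimes S(X)$.

Every residue sequence of $K$ therefore has $\operatorname{res}b,\operatorname{res}a$ in positions $l,l+1$. These residues differ by Proposition 5, so $\psi_lK=0$.

Let $K'$ be a second such kernel, and let $\theta:K\to K'$ be the projection along $V_0$. It commutes with $R_l\otimes R_{n-l}$, and with $\psi_l$, which kills both kernels. Thus $(1-\theta)K$ is an $R_n$-submodule contained in $V_0$.

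But $V_0$ contains no nonzero submodule. Indeed, given $0\ne v=\sum_d\psi_dv_d$, choose $d$ of maximal length with $v_d\ne0$, and write $d_0=wd$ with lengths adding. By (B2), $\psi_wv\equiv\psi_{d_0}v_d\not\equiv0$ modulo $V_0$. Therefore $K=K'$. ∎

## 4. Two local computations

Fix $i\in I$ and let $L=R_1e(i)\cong\Bbbk[y]$.

**Lemma 7.** *Let $N$ be an $R_k$-module. If $e(i,*)N=0$, then*

$$L\boxtimes N\longrightarrow e(i,*)(N\circ L),\qquad f\otimes v\longmapsto\psi_1\cdots\psi_k(v\otimes f)$$

*is an isomorphism of $R_1\otimes R_k$-modules. If $e(*,i)N=0$, then*

$$N\boxtimes L\longrightarrow e(*,i)(L\circ N),\qquad v\otimes f\longmapsto\psi_k\cdots\psi_1(f\otimes v)$$

*is an isomorphism of $R_k\otimes R_1$-modules.*

*Proof.* In each case the idempotent kills $V_0$ and fixes the remaining summand. Apply (B3). ∎

Thus a strand of residue $i$ slides past $N$ with no error terms. The same holds in every homomorphic image of the induced module.

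In $R_{k+2}$ put

$$\eta=(\psi_1\cdots\psi_{k+1})(\psi_k\cdots\psi_1),\qquad \eta'=(\psi_{k+1}\cdots\psi_1)(\psi_2\cdots\psi_{k+1}).$$

These come from two reduced expressions for the transposition $(1,k+2)$. One passes between them by commutations and $k$ braid moves. In each braid move the outer strands are the two being transposed. Hence

$$\eta e(\mathbf i)=\eta'e(\mathbf i)\quad\text{if } i_1\ne i_{k+2}.\tag{1}$$

The next lemma computes the difference when the outer residues agree. Polynomials like $\chi$ also occur in [KK].

**Lemma 8.** *Let $k\geq1$, and let $N$ be an $R_k$-module with $e(i,*)N=e(*,i)N=0$. Let $v\in N$ have weight $(x_1,\dots,x_k)$. Put*

$$\pi(u)=\prod_{\operatorname{res}x_r=i}(u-c_{x_r}),\qquad \kappa(u)=\prod_{\operatorname{res}x_r\ne i}Q_{i,\operatorname{res}x_r}(u,c_{x_r}),\qquad\varepsilon=(-1)^{\deg\pi}.$$

*Suppose $\kappa=\varepsilon\pi^2\chi$ with $\chi\in\Bbbk[u]$. Then $\xi=1\otimes v\otimes1\in L\circ N\circ L$ satisfies*

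$$(\eta'-\eta)\xi=\frac{\chi(y_1)-\chi(y_{k+2})}{y_1-y_{k+2}}\,\xi .$$

*Proof.* Let $s$ and $t$ be the module endomorphisms induced by multiplication by $y$ on the left and right factors $L$. We first prove that

$$\begin{aligned}\psi_1\cdots\psi_k\psi_k\cdots\psi_1(1\otimes v)&=\chi(s)(1\otimes v)&&\text{in }L\circ N,\\ \psi_k\cdots\psi_1\psi_1\cdots\psi_k(v\otimes1)&=\chi(t)(v\otimes1)&&\text{in }N\circ L.\end{aligned}\tag{2}$$

Define the usual intertwiners by

$$\varphi_re(\mathbf i)=\begin{cases}\psi_re(\mathbf i)&\text{if }i_r\ne i_{r+1},\\ (\psi_r(y_r-y_{r+1})+1)e(\mathbf i)&\text{if }i_r=i_{r+1}.\end{cases}$$

The relations give $y_m\varphi_r=\varphi_ry_{s_r(m)}$. They also show that $\varphi_r^2e(\mathbf i)$ equals $Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\mathbf i)$ in the first case and $e(\mathbf i)$ in the second. Hence

$$\varphi_1\cdots\varphi_k\varphi_k\cdots\varphi_1(1\otimes v)=\kappa(s)(1\otimes v).$$

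In $\varphi_k\cdots\varphi_1(1\otimes v)$, the factor $\varphi_r$ acts as $(s-c_{x_r})\psi_r+1$ if $\operatorname{res}x_r=i$, and as $\psi_r$ otherwise. Expand the product and apply $e(*,i)$. This idempotent fixes the vector and kills every term with fewer than $k$ factors $\psi$. We obtain

$$\varphi_k\cdots\varphi_1(1\otimes v)=\pi(s)v',\qquad\text{where } v'=\psi_k\cdots\psi_1(1\otimes v).$$

In the same way, $\varphi_1\cdots\varphi_k(v\otimes1)=\varepsilon\pi(t)\psi_1\cdots\psi_k(v\otimes1)$ in $N\circ L$.

Lemma 7 gives a homomorphism $N\circ L\to L\circ N$ that sends $v\otimes1$ to $v'$ and intertwines $t$ with $s$. Combining the three identities gives

$$\kappa(s)(1\otimes v)=\varepsilon\pi(s)^2\,\psi_1\cdots\psi_kv'.$$

As a $\Bbbk[s]$-module, $L\circ N$ is a direct sum of copies of $N[s]$. So we may cancel the monic polynomial $\pi(s)^2$. This proves the first identity in (2). The second follows by interchanging the two sides.

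Now put $\xi_1=\psi_k\cdots\psi_1\xi$ and $\xi_2=\psi_2\cdots\psi_{k+1}\xi$. By Lemma 7, $y_2\xi_2=t\xi_2$, and the module $R_{[1,k]}\psi_{k+1}\xi_1$ is a quotient of $R_kv$. Applying Lemma 7 to the latter module, and then (2), we get

$$y_1\eta\xi=\psi_1\cdots\psi_k\,y_{k+1}\psi_{k+1}\xi_1=\psi_1\cdots\psi_k(\psi_{k+1}y_{k+2}-1)\xi_1=t\eta\xi-\chi(s)\xi .$$

Also

$$y_1\eta'\xi=\psi_{k+1}\cdots\psi_2(\psi_1y_2-1)\xi_2=t\eta'\xi-\chi(t)\xi .$$

Subtracting gives

$$(y_1-t)(\eta'-\eta)\xi=(\chi(s)-\chi(t))\xi .\tag{3}$$

By the hypothesis on $N$, only two summands $\psi_d(L\otimes N\otimes L)$ contain residue sequences that both begin and end in $i$. They are those with $d=1$ and $d=(1,k+2)$. By (B2), $(\eta'-\eta)\xi$ has no component in the second. So it lies in $L\otimes N\otimes L=N[s,t]$, where $y_1$ acts as $s$. Cancelling $s-t$ in (3) finishes the proof. ∎

## 5. Existence

### The generator

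Let $P$ be admissible and planar, with nodes $1<\dots<n$. Define a tableau $P^\dagger$ by reversing exactly the comparable pairs in $T^P$. That is, for $x<x'$, list $x'$ before $x$ if and only if $x\prec x'$.

This rule defines a total order: of the two possible cycles on three nodes, one is excluded by transitivity of $\prec$ and the other by (P1). The rule is compatible with passing to subsets.

Let $A$ be the last entry of $P^\dagger$ and $Z$ the first. Then $A$ is minimal, $Z$ is maximal, and

$$x>A\iff x\succ A,\qquad\qquad x<Z\iff x\prec Z.\tag{4}$$

Put $z_\emptyset=1$. Define two vectors of $M(P^\dagger)$, the first recursively:

$$z_P=\psi_A\psi_{A+1}\cdots\psi_{n-1}(z_{P\setminus A}\otimes m_A),\qquad z'_P=\psi_{Z-1}\cdots\psi_2\psi_1(m_Z\otimes z_{P\setminus Z}).$$

Define $\sigma_P$ by $\sigma_PP^\dagger=T^P$. By (4), the word defining $z_P$ crosses each comparable pair once and crosses no other pair. So it is a reduced expression for $\sigma_P$.

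The inversions of a standard tableau $T$ are incomparable pairs, so lengths add in $w_T\sigma_P$. By (B2),

$$\psi_{w_T}z_P\in\psi_{w_T\sigma_P}m_{P^\dagger}+\sum_{u<w_T\sigma_P}\Bbbk\,\psi_um_{P^\dagger}\qquad(T\text{ standard}).\tag{5}$$

In particular, these vectors form part of a basis of $M(P^\dagger)$.

**Proposition 9.** *For every nonempty admissible planar shape $P$, we have $z_P=z'_P$, and $(R_nz_P,z_P)$ is a Specht module.*

*Proof.* We use induction on $n$; the case $n=1$ is clear. Let $n\ge2$.

For each smaller admissible planar shape $J$, identify $S(J)$ with the submodule of $M(J^\dagger)$ generated by $z_J$. By (5) it is a direct summand over $\Bbbk$.

Say that a vector is **of type $J$**, in specified consecutive positions, if it is the image of $z_J$ under a homomorphism from $S(J)$ for the algebra acting in those positions. By Lemma 2(a) and Proposition 6, $z_J$ is of type $J'$ for every segment $J'$ of $J$.

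**Step 1. The vector $z_P$ has weight $T^P$ and is of type $P\setminus1$. The vector $z'_P$ is of type $P\setminus n$.**

Let $C=\{x:x>A\}$. By (4), the minimal nodes of $C$ cover $A$, so none has residue $\operatorname{res}A$. By Lemma 2(d), $e(\operatorname{res}A,*)S(C)=0$.

Since $z_{P\setminus A}$ is of type $C$, Lemma 7 applies in positions $A,\dots,n$. It shows that $z_P$ has weight $T^P$ and is of type $C$. If $A=1$, this is the claim.

If $A>1$, then $A$ is also the last entry of $(P\setminus1)^\dagger$. Since $z_{P\setminus A}$ is of type $P\setminus\{1,A\}$, there is an $R_{[2,n]}$-homomorphism

$$S(P\setminus\{1,A\})\circ M(A)\to M(P^\dagger),\qquad z_{P\setminus\{1,A\}}\otimes m_A\mapsto z_{P\setminus A}\otimes m_A.$$

Its domain contains $S(P\setminus1)$, and it sends $z_{P\setminus1}$ to $z_P$.

The argument for $z'_P$ is the mirror image, using the inductive equality $z'_{P\setminus n}=z_{P\setminus n}$.

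**Step 2. We have $z_P=z'_P$.**

Put $\zeta_0=m_Z\otimes z_{P\setminus\{A,Z\}}\otimes m_A$. We expand $z_{P\setminus A}$ using the inductive equality $z_{P\setminus A}=z'_{P\setminus A}$, and $z_{P\setminus Z}$ using its definition.

If $Z<A$, both vectors are obtained from $\zeta_0$ by applying the commuting operators $\psi_A\cdots\psi_{n-1}$ and $\psi_{Z-1}\cdots\psi_1$. So they are equal.

Suppose $A<Z$, and write $P$ in increasing order as $F,A,E,Z,H$. Then

$$z_P=(\psi_A\cdots\psi_{n-1})(\psi_{Z-2}\cdots\psi_1)\zeta_0,\qquad z'_P=(\psi_{Z-1}\cdots\psi_1)(\psi_{A+1}\cdots\psi_{n-1})\zeta_0 .$$

Set

$$\zeta=(\psi_{A-1}\cdots\psi_1)(\psi_Z\cdots\psi_{n-1})\zeta_0 .$$

Commuting distant generators gives $z_P=\eta\zeta$ and $z'_P=\eta'\zeta$, where $\eta,\eta'$ act in positions $A,\dots,Z$. By (1), we may assume that $\operatorname{res}A=\operatorname{res}Z=i$.

By (4), $A\prec Z$ and $E=\{x:A\prec x\prec Z\}$. Admissibility shows that $E\ne\emptyset$ and that no minimal or maximal node of $E$ has residue $i$. Hence

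$$e(i,*)S(E)=e(*,i)S(E)=0.$$

Moreover, $\zeta$ is of type $E$ in positions $A+1,\dots,Z-1$. Define

$$f(u)=(u-c_Z)\prod_{x\in\max_iF}(u-c_x),\qquad g(u)=(u-c_A)\prod_{x\in\min_iH}(u-c_x).$$

The module $R_{[1,A]}\zeta_0$ is a quotient of $M(Z)\circ S(F)$. The module $R_{[Z,n]}\zeta_0$ is a quotient of $S(H)\circ M(A)$. So Lemma 2(d) and (e) give

$$f(y_A)\zeta=0=g(y_Z)\zeta .\tag{6}$$

Let $E_i$ be the set of nodes of $E$ with residue $i$. Define $\pi$ and $\kappa$ as in Lemma 8, for the weight $T^E$.

*Claim: $fg\pi^2$ divides $\kappa$.*

Put

$$W^-=\max\nolimits_iF\cup\{A\}\cup E_i,\qquad W^+=E_i\cup\{Z\}\cup\min\nolimits_iH.$$

For $x\in W^-$, let $x^\uparrow$ be the least node, for $<$, with $x\prec x^\uparrow$. By (4), it exists and $x^\uparrow\le Z$. It covers $x$, so its residue is not $i$. It does not lie in $F$, because either $x$ is maximal in $F$ or $x\ge A$. Thus $x^\uparrow\in E\setminus E_i$.

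Similarly, for $x\in W^+$, the greatest node $x^\downarrow$ with $x^\downarrow\prec x$ is covered by $x$ and lies in $E\setminus E_i$.

For $b\in E\setminus E_i$, put

$$Y_b=\{x\in W^-:x^\uparrow=b\}\sqcup\{x\in W^+:x^\downarrow=b\}.$$

The set $\{b\}\cup Y_b$ is convex. Indeed, suppose $x_1^\uparrow=b=x_2^\downarrow$ and $x_1\prec x\prec x_2$. The definitions of the arrows give $b\le x\le b$.

By admissibility, $\prod_{x\in Y_b}(u-c_x)$ divides $Q_{i,\operatorname{res}b}(u,c_b)$. Multiplying over all $b\in E\setminus E_i$ proves the claim.

Lemma 8 now applies with $\chi=fgh$ for some $h\in\Bbbk[u]$. The polynomial

$$\frac{\chi(s)-\chi(t)}{s-t}=f(s)\frac{(gh)(s)-(gh)(t)}{s-t}+\frac{f(s)-f(t)}{s-t}\,h(t)g(t)$$

lies in the ideal $(f(s),g(t))$. By (6), $z'_P-z_P=(\eta'-\eta)\zeta=0$. This completes Step 2.

Steps 1 and 2 hold for every admissible planar shape with $n$ nodes. So in computing $z_P$ we may remove entries from either end of $P^\dagger$, in any order. In particular:

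$(\ast)$ *If $P^\dagger=T_1J^\dagger T_2$, then $z_P\in R_n(m_{T_1}\otimes z_J\otimes m_{T_2})$.*

**Step 3. If $1\lessdot n$, then $z_P$ satisfies a Garnir relation for this cover.**

Write $a=1$, $b=n$ and $G=G(a,b)$. Use $U,D,X,Y$ from Lemma 1, and put $k=|X|$. Consider two other shapes on the same nodes.

* The shape $P'=X\sqcup Y$ is obtained by deleting the relation $a\prec b$.
* The shape $P''$ keeps both orders inside $X$ and inside $Y$, and puts all of $Y$ below all of $X$ in both orders. Thus $T^{P''}=G$.

The shape $P'$ is planar and admissible, since $X$ and $Y$ are.

The shape $P''$ is planar. Condition (P1) is immediate. For (P2), suppose the four nodes do not all lie in the same part. If the lower two lie in $Y$ and the upper two in $X$, take $x=a$. Otherwise the two lower nodes, or the two upper nodes, are comparable, and one of them serves as $x$.

The shape $P''$ is also admissible. Its only new cover is $b\lessdot a$. A star using this cover with centre $a$ has its leaves in $\{b\}\cup\min U$. In $P$ these leaves all cover $a$, so the same set is a star of $P$. The case of centre $b$ is symmetric.

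By Lemma 1,

$$P^\dagger=(U^\dagger,b,a,D^\dagger),\qquad (P')^\dagger=(P'')^\dagger=(U^\dagger,a,b,D^\dagger)=X^\dagger Y^\dagger .$$

Put $m=m_{X^\dagger Y^\dagger}$. Since $\operatorname{res}a\ne\operatorname{res}b$, the vector $\psi_km_{P^\dagger}$ has weight $X^\dagger Y^\dagger$. So there is a homomorphism

$$\rho:M(X^\dagger Y^\dagger)\to M(P^\dagger),\qquad m\mapsto\psi_km_{P^\dagger}.$$

We establish three facts.

*(i) $\rho(z_X\otimes z_Y)=z_P$.* Compute $z_P$ by removing $D^\dagger$ from the right and then $U^\dagger$ from the left. Each node of $D$ is moved only past nodes of $Y$, and each node of $U$ only past nodes of $X$. This gives $z_P=\Psi\psi_km_{P^\dagger}$, where the same product $\Psi$ satisfies $\Psi m=z_X\otimes z_Y=z_{P'}$.

*(ii) $\rho(z_{P''})=0$.* Apply $(\ast)$ to $P''$ with $J=\{a,b\}$. It gives $z_{P''}\in R_n\psi_km$. By admissibility,

$$\rho(\psi_km)=Q_{\operatorname{res}b,\operatorname{res}a}(c_b,c_a)\,m_{P^\dagger}=0.$$

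*(iii) $z_{P''}\in S(X)\circ S(Y)$.* Apply $(\ast)$ to $P''$ with $J=X$ and with $J=Y$. It shows that $z_{P''}$ lies in both $S(X)\circ M(Y^\dagger)$ and $M(X^\dagger)\circ S(Y)$. Their intersection is $S(X)\circ S(Y)$, because $S(X)$ and $S(Y)$ are direct summands over $\Bbbk$.

By (iii) and Lemma 2(e), there is a unique expansion

$$z_{P''}=\sum_S\lambda_S\,\psi_{w_S}(z_X\otimes z_Y),$$

summed over the standard tableaux $S$ of $P'$. We have $\sigma_{P''}=w_G\sigma_{P'}$. Comparing leading terms by (5), and using (W2), we find that $\lambda_G=1$ and that $\lambda_S=0$ unless $S\unlhd G$. Applying $\rho$ and using (i) and (ii) gives the **Garnir relation**

$$\Big(\psi_{w_G}+\sum_{S\lhd G}\lambda_S\psi_{w_S}\Big)z_P=0.\tag{7}$$

**Step 4. Conclusion.**

Consider any cover $a\lessdot b$ of $P$. If $(a,b)\ne(1,n)$, its belt lies in $P\setminus1$ or in $P\setminus n$. By Steps 1 and 2, $z_P$ is of both these types. So the hypothesis of Lemma 3 holds for this cover. If $(a,b)=(1,n)$, it holds by (7).

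Lemma 3 now gives (S2) and spanning, and (5) gives linear independence. ∎

### Proof of the Main Theorem

Part 1 follows from Propositions 5, 6 and 9.

For part 2, impose for each cover the relation (7) of its belt, acting in the positions of that belt. These relations hold in $S(P)$ by Lemma 2(a) and uniqueness. They suffice by Lemma 3 and (S1).

Part 3 is Lemma 2(b) together with uniqueness.

In the graded setting, $M(P^\dagger)$ is graded. The vector $z_P$ is homogeneous, being a product of $\psi$'s applied to the generator. Hence $S(P)=R_nz_P$ is graded; normalize so that $\deg z_P=0$. A reduced word for $w_T$ crosses each inversion of $T$ exactly once, which gives $\deg v_T=\deg T$ for every choice of word. The statement about changing the word follows from (B2) and (S2), on comparing residue sequences and degrees. The filtration in Lemma 2(b) is spanned by homogeneous vectors, and its factors have the stated generators. This proves part 4.

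In part 5, the inequalities are sufficient by Lemma 2(d). They are necessary by Lemma 4, applied to the factor of Lemma 2(b) for the ideal $J=\min_iP$. ∎

## 6. Examples and sharpness

This section is in the graded setting. Disjoint unions of admissible planar shapes are admissible and planar, so we describe connected examples.

### 6.1. Skew diagrams in every type

A skew diagram is a finite convex subset of $\mathbb Z^2$ with the product order $\prec$. Let $<$ be the row reading order.

Condition (P2) holds because $\mathbb Z^2$ is a lattice. For (P1), let $a<x<b$ with $a\prec b$. If the column of $x$ is at least that of $a$, then $a\prec x$. Otherwise $x\prec b$.

**Corollary 10.** *Take any symmetrizable Cartan matrix and any map $\iota:\mathbb Z\to I$. Give the box $(r,s)$ of a connected skew diagram the residue $\iota(s-r)$. The diagram has a graded Specht module if and only if the following hold along the diagonals that it meets:*

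* *$a_{\iota(k),\iota(k+1)}<0$;*
* *$a_{\iota(k-1),\iota(k)}\le-2$ whenever $\iota(k-1)=\iota(k+1)$.*

*Proof.* Two neighbours of a box that lie on the same diagonal are opposite corners of a $2\times2$ square. The fourth box of that square lies between them for $\prec$. By convexity, the leaves of a star therefore lie on different diagonals. So the two conditions imply admissibility.

Conversely, the last boxes of the diagonals form a convex ribbon. Any two consecutive boxes of this ribbon form a star. So do any three whose end boxes have equal residues. Admissibility of these stars gives the two conditions. ∎

Thus $\iota$ may be any walk on the Dynkin diagram that turns back only where the Cartan matrix permits. Walking round the cycle $A^{(1)}_{e-1}$ gives the residues of [BKW, KMR, Mu]. Bouncing between the ends of $C^{(1)}_\ell$ gives those of [APS, EM], now for skew shapes too.

Every skew diagram also carries graded Specht modules whenever the Dynkin diagram contains a cycle, or a pair with $a_{ij},a_{ji}\le-2$. The walk need not be periodic.

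### 6.2. Other shapes

**Shifted diagrams.** Finite convex subsets of the lattice $\{(r,s):r\le s\}$ are planar, by the same argument. Colour the diagonals $k\ge1$ by a walk $\iota$ as above. Colour the main diagonal alternately $j$ and $j'$, where $j,j',\iota(2)$ are distinct neighbours of $\iota(1)$ in the Dynkin diagram. The argument of Corollary 10 shows that the result is admissible.

**Rooted trees.** A rooted tree, with the root minimal and $<$ a depth-first order, is planar. It is admissible exactly when adjacent nodes have different residues and, for $i\ne j$, each node of residue $j$ has at most $-a_{ij}$ neighbours of residue $i$.

**An example in type $D_4$.** Let $0$ be the central vertex. Take six nodes with residues $1,0,2,3,1,0$ and covers

$$1\lessdot2,\qquad 2\lessdot3\lessdot6,\qquad 2\lessdot4\lessdot6,\qquad 5\lessdot6.$$

This shape is planar and admissible. Its Specht module has rank $10$ and graded character

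$$\sum_{\{i,j,k\}=\{1,2,3\}}(1,0,i,j,k,0)+(q+q^{-1})\big[(1,1,0,2,3,0)+(1,1,0,3,2,0)\big].$$

If we add constants to the linear polynomials $Q_{0j}$ and allow nonzero contents, admissibility forces $c_2=c_6$ and then $c_1=c_5$. So no such deformation separates the standard tableaux by their weights, as a seminormal construction would require.

### 6.3. Neither planarity condition can be dropped

**Condition (P1).** For *every* pair of orders violating (P1), there are a Cartan matrix and admissible residues for which no Specht module exists.

To see this, take $a<x<b$ with $a\prec b$ and $x$ incomparable with both. Passing to one step of a saturated chain from $a$ to $b$, we may assume $a\lessdot b$. Give $a,x,b$ the residues $i,i,j$, and give all other nodes distinct new residues. Let $a_{ij}=a_{ji}=-1$, and let all other off-diagonal entries be $-2$. The shape is then admissible.

If it had a Specht module, then so would the convex subset $\{a,x,b\}$, by Lemma 2(c). In that module $v=\psi_2z$ is nonzero, with residue sequence $(i,j,i)$. We have $\psi_2v=Q_{ij}(0,0)z=0$. Also $\psi_1v=0$, because the sequence $(j,i,i)$ does not occur. The braid relation now forces $v=0$, a contradiction.

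**Condition (P2).** Take four nodes with $1,2\prec3,4$ and residues $i,i,j,j$, and let $Q_{ij}=-(u-v)^2$. This shape is admissible and satisfies (P1).

A Specht module would restrict to $M(1,2)\boxtimes M(3,4)$, with $\psi_2$ acting as zero. By Lemma 4, $(y_2-y_3)^2$ would then vanish in $\Bbbk[y_2,y_3]/(y_2^2,y_3^2)$. This is false if $2\ne0$ in $\Bbbk$.

## References

* [APS] S. Ariki, E. Park, L. Speyer, *Specht modules for quiver Hecke algebras of type C*, Publ. RIMS 55 (2019), 565–626.
* [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
* [BFR] K. Baker, P. Fishburn, F. Roberts, *Partial orders of dimension 2*, Networks 2 (1972).
* [BKW] J. Brundan, A. Kleshchev, W. Wang, *Graded Specht modules*, J. reine angew. Math. 655 (2011); arXiv:0901.0218.
* [Bo] C. Bowman, *The many integral graded cellular bases of Hecke algebras of complex reflection groups*, Amer. J. Math. 144 (2022).
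* [Ch] I. Cherednik, *Special bases of irreducible representations of a degenerate affine Hecke algebra*, Funct. Anal. Appl. 20 (1986).
* [EM] A. Evseev, A. Mathas, *Content systems and deformations of cyclotomic KLR algebras of type A and C*, arXiv:2209.00134.
* [FH] M. Forsberg Conde, B. Hudak, *Homomorphisms to hook Specht modules over quiver Hecke algebras of type C*, arXiv:2606.16499.
* [HM] J. Hu, A. Mathas, *Graded cellular bases for the cyclotomic Khovanov–Lauda–Rouquier algebras of type A*, Adv. Math. 225 (2010).
* [KK] S.-J. Kang, M. Kashiwara, *Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras*, Invent. Math. 190 (2012).
* [KL] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).
* [KMR] A. Kleshchev, A. Mathas, A. Ram, *Universal graded Specht modules for cyclotomic Hecke algebras*, arXiv:1102.3519.
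* [KR] A. Kleshchev, A. Ram, *Homogeneous representations of Khovanov–Lauda algebras*, J. Eur. Math. Soc. 12 (2010).
* [LS] S. Li, L. Shi, *On the generalized graded cellular bases for cyclotomic quiver Hecke–Clifford superalgebras*, arXiv:2604.04058.
* [MT] A. Mathas, D. Tubbenhauer, *Cellularity for weighted KLRW algebras of types $B$, $A^{(2)}$, $D^{(2)}$*, J. London Math. Soc. 107 (2023).
* [Mu] R. Muth, *Graded skew Specht modules and cuspidal modules for Khovanov–Lauda–Rouquier algebras of affine type A*, arXiv:1412.7514.
* [Ro] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.
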